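\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\CP}{\mathrm{CP}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Local measurability, Lebesgue decomposition]{Locally measurable derivatives and unique Lebesgue decompositions of positive functionals and completely positive maps}
\author{Claude}
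\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be representable positive functionals on a $^*$-algebra $A$. We prove that the Lebesgue decomposition of $f$ with respect to $g$ is unique if and only if the Radon--Nikodym derivative of the regular part of $f$ is locally measurable with respect to $\pi_g(A)'$. In all cases, we determine the closure of the set of decompositions. Both results hold for completely positive maps with values in an arbitrary von Neumann algebra $M$. Apart from trivial cases, uniqueness holds for all pairs of such maps exactly when $M$ is finite, the irreducible representations of $A$ are finite dimensional, and either $M$ is of type I or all representations of $A$ are completely reducible. The case $M=\C$ is a theorem of Sz\H{u}cs and Tak\'acs. We also answer their questions on normal functionals.
\end{abstract}

\maketitle

\section*{INTRODUCTION}

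Given two finite measures $\mu$ and $\nu$ on the same space, there is exactly one way to write $\mu$ as the sum of a $\nu$-absolutely continuous and a $\nu$-singular measure. The density $\mathrm{d}\mu_r/\mathrm{d}\nu$ of the first summand may be unbounded, and this has no effect on the uniqueness.

The existence of such a decomposition has been established in many non-commutative settings, among them
\begin{itemize}
\item positive operators: T. Ando \cite{Ando}; Y. Aibara and Y. Ueda \cite{AU};
\item non-negative forms: B. Simon \cite{Si}; A. Gheondea and A. \c{S}. Kavruk \cite{GK}; S. Hassi, Z. Sebesty\'en and H. de Snoo \cite{HSS};
\item positive functionals: S. P. Gudder \cite{Gu}; H. Kosaki \cite{Ko}; Zs. Sz\H{u}cs \cite{Sz};
\item non-commutative $L^p$-spaces: F. Hiai and H. Kosaki \cite{HK};
\item completely positive maps: K. R. Parthasarathy \cite{Par}; Gheondea and Kavruk \cite{GK}; R. Okayasu \cite{Ok}.
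\end{itemize}

Uniqueness is more delicate. For positive operators on a Hilbert space, Ando (\cite{Ando}, Theorem 6) proved that it holds precisely when the regular part is dominated by a multiple of the reference operator. Thus every unbounded density destroys uniqueness for operators, while no density does so for measures. Positive functionals on $^*$-algebras exhibit both kinds of behaviour. Sz\H{u}cs and B. Tak\'acs \cite{ST} identified the $^*$-algebras over which \emph{all} pairs of representable positive functionals decompose uniquely: they are those without infinite dimensional topologically irreducible representations. Over any other algebra, this leaves open which pairs decompose uniquely.

We solve that problem for every $^*$-algebra and every pair. The deciding property is the \emph{local measurability} of the density, a notion from non-commutative integration theory which is automatic in commutative von Neumann algebras and means boundedness in $\B(\cH)$. The criterion is a consequence of a description of the closure of the set of all decompositions (Theorem \ref{pair}). It needs no countability assumption, and it holds for completely positive maps with values in any von Neumann algebra. We then use it to extend the theorem of Sz\H{u}cs and Tak\'acs to all such target algebras (Theorem \ref{global}). Here a further obstruction appears, which involves the domain and the target together.

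\section{PRELIMINARIES}

We first fix the notation and recall the construction of the decomposition. The main results are stated at the end of the section.

\subsection{Projections and affiliated operators}
Let $N$ be a von Neumann algebra on a Hilbert space $\cK$. We write $s(x)$ for the support of a positive element or of a normal positive functional, $C(e)$ for the central support of a projection, and $\sim$, $\precsim$ for the Murray--von Neumann relations. For $\zeta\in\cK$, the projection onto $\overline{N\zeta}$ is denoted by $[N\zeta]$; it belongs to $N'$. An \emph{infinite system} in $N$ is a sequence $(q_k)_{k\geq1}$ of mutually orthogonal, mutually equivalent, non-zero projections. We call $N$ \emph{atomic} if it is a direct sum of type I factors.

Besides the type decomposition and the comparison theorem, we use the following standard facts. For (P1)--(P4) see \cite{KR}, Chapter 6 and Section 9.1. The last one is Douglas' factorization lemma (see \cite{FW}).
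\begin{itemize}
\item[(P1)] For projections $p,q$ we have $p-p\wedge(1-q)\precsim q$. In particular, $p\wedge(1-q)=0$ implies $p\precsim q$.
\item[(P2)] Finite joins and centrally orthogonal sums of finite projections are finite. The algebra $N$ is infinite iff it contains an infinite system.
\item[(P3)] If $p$ is $\sigma$-finite, $q$ is properly infinite and $C(p)\leq C(q)$, then $p\precsim q$.
\item[(P4)] $[N'\zeta]$ is finite in $N$ iff $[N\zeta]$ is finite in $N'$.
\item[(P5)] If $x,u\in N$ and $0\leq x\leq uu^*$, then $\ran x^{1/2}\subseteq\ran u$, and $x=uyu^*$ for some $y\in N$ with $0\leq y\leq1$.
\end{itemize}

For a projection $e\in N$, let $z(e)$ be the largest central projection $z$ such that $ze$ is finite. It exists by (P2).

\begin{definition}
Let $T$ be a positive self-adjoint operator affiliated with $N$. Put
\[
E_n(T):=\chi_{(n,\infty)}(T)\quad(n\geq1),\qquad z_T:=\sup_n z(E_n(T)).
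\]
The operator $T$ is \emph{locally measurable} with respect to $N$ if $z_T=1$, that is, if there are central projections $z_n\uparrow1$ such that every $z_nE_n(T)$ is finite.
\end{definition}

This is the spectral form of the usual definition (see \cite{Ye}), which localizes I. E. Segal's notion of a measurable operator \cite{Se}.

\subsection{Representable completely positive maps}
Let $A$ be a complex $^*$-algebra, not necessarily unital, and let $M$ be a non-zero von Neumann algebra on a Hilbert space $\cH$. A representation of $A$ is a $^*$-homomorphism into the bounded operators of a Hilbert space. We denote by $\CP(A,M)$ the convex cone of all maps $f:A\to M$ of the form
\[
f(a)=V^*\pi(a)V,
\]
where $\pi$ is a representation of $A$ on some $\cK$ and $V:\cH\to\cK$ is bounded. We write $f\leq g$ if
\[
\sum_{i,j}\big((g-f)(a_j^*a_i)\xi_i\mid\xi_j\big)\geq0
\]
for all finite families $a_i\in A$, $\xi_i\in\cH$.

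By Stinespring's theorem, the members of $\CP(A,M)$ are the compositions of a $^*$-homomorphism from $A$ to a $C^*$-algebra with a completely positive map from that algebra to $M$. Hence the ordered cone does not depend on the space on which $M$ acts. If $A$ is a $C^*$-algebra, it consists of all completely positive maps. Moreover, $\CP(A,\C)$ is the cone of representable positive functionals (here we take $\cH=\C$), and $\CP(\C,M)$ is the positive cone $M_+$.

After a compression we may assume that the span of $\pi(A)V\cH$ is dense in $\cK$. This \emph{minimal triple} is unique up to unitary equivalence. We denote it by $(\pi_f,\cK_f,V_f)$, and the dense span by $\cD_f$. Note that $\pi_f$ is non-degenerate. As the values of $f$ commute with $M'$, the formula
\[
\rho_f(y)\pi_f(a)V_f\xi:=\pi_f(a)V_fy\xi\qquad(y\in M')
\]
defines a normal unital representation of $M'$ commuting with $\pi_f$ (Arveson's commutant lifting, \cite{Ar}, Theorem 1.3.1). By non-degeneracy, $\rho_f(y)V_f=V_fy$. We put
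\[
N_f:=\big(\pi_f(A)\cup\rho_f(M')\big)'.
\]
For a functional, $N_f=\pi_f(A)'$ is the commutant of the GNS representation.

The next lemma is the Radon--Nikodym theorem of W. B. Arveson \cite{Ar} and W. L. Paschke \cite{Pa}. Its proof carries over to $^*$-algebras.

\begin{lemma}\label{RN}
Let $h\in\CP(A,M)$, and put $h_x:=V_h^*x\pi_h(\cdot)V_h$. The map $x\mapsto h_x$ is an affine order isomorphism of $(N_h)_+$ onto the set of those $f\in\CP(A,M)$ for which $f\leq\alpha h$ with some $\alpha>0$. On bounded sets, it is a homeomorphism from the weak operator topology to the pointwise weak operator topology. Furthermore, for $f=h_x$,
\[
\cK_f=s(x)\cK_h,\qquad V_f=x^{1/2}V_h,\qquad N_f=s(x)N_hs(x),
\]
and $\pi_f,\rho_f$ are the restrictions of $\pi_h,\rho_h$.
\end{lemma}
\begin{proof}
The map $h_x$ is implemented by $\pi_h$ and $x^{1/2}V_h$, and its values commute with $M'$. So it belongs to $\CP(A,M)$. Since $x^{1/2}\cD_h$ is dense in $s(x)\cK_h$, the last assertion follows. The identity
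\[
(x\pi_h(a)V_h\xi\mid\pi_h(a')V_h\eta)=(h_x(a'^*a)\xi\mid\eta)
\]
gives injectivity and the statements on the order and the topologies.

If $f\leq\alpha h$, then $\pi_h(a)V_h\xi\mapsto\pi_f(a)V_f\xi$ extends to a bounded operator $U$ which intertwines $\pi_h$ with $\pi_f$ and $\rho_h$ with $\rho_f$. From $\pi_f(A)(UV_h-V_f)=\{0\}$ we get $UV_h=V_f$. Thus $U^*U\in N_h$ and $f=h_{U^*U}$.
\end{proof}

\subsection{The decomposition and the problem of its uniqueness}\label{setup}

\begin{definition}
Let $f,g\in\CP(A,M)$. We write $f\ll g$ (\emph{absolute continuity}) if $f$ is the pointwise weak limit of an increasing sequence $(f_n)$ in $\CP(A,M)$ such that $f_n\leq\alpha_ng$ for some $\alpha_n>0$. We write $f\perp g$ (\emph{singularity}) if $0$ is the only common minorant of $f$ and $g$ in $\CP(A,M)$. Let
\[
\RR(f,g):=\{t\in\CP(A,M)\mid t\leq f,\ t\ll g,\ f-t\perp g\}.
\]
The Lebesgue decomposition of $f$ with respect to $g$ is \emph{unique} if $\RR(f,g)$ has exactly one element.
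\end{definition}

For $M=\C$ these are the notions used in \cite{ST}. They also apply to the positive elements of a von Neumann algebra, and for elements of a corner they mean the same in the corner as in the whole algebra. Lemma \ref{RN} shows that
\begin{equation}\label{transfer}
h_x\ll h_y\ \Leftrightarrow\ x\ll y,\qquad h_x\perp h_y\ \Leftrightarrow\ x\perp y\qquad(x,y\in(N_h)_+).
\end{equation}

We recall how the canonical decomposition is obtained by von Neumann's device of passing to $f+g$ (cf. \cite{Par}, \cite{GK}, \cite{AU}, \cite{Ok}). Let $h:=f+g$ and $N:=N_h$. There is a unique $b\in N$, $0\leq b\leq1$, with $g=h_b$ and $f=h_{1-b}$. Put
\begin{equation}\label{notation}
s:=s(b),\qquad c:=s-b,\qquad f_r:=h_c,\qquad f_s:=h_{1-s}.
\end{equation}
By functional calculus, $\min\{1-b,nb\}\uparrow c$, so $c\ll b$. Clearly $1-s\perp b$. If $0\leq x\leq1-b$ and $x\ll b$, then $x=sxs\leq c$. Hence $f_r\in\RR(f,g)$, and $f_r$ is the greatest $g$-absolutely continuous minorant of $f$. It is called the \emph{regular part} of $f$.

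By Lemma \ref{RN}, we have $\cK_g=s\cK_h$, $V_g=b^{1/2}V_h$ and $N_g=sNs$. The operator $b$ is injective on $\cK_g$, and on this space we define the \emph{Radon--Nikodym derivative}
\[
T=\frac{\mathrm{d}f_r}{\mathrm{d}g}:=b^{-1}-1.
\]
It is positive, self-adjoint and affiliated with $N_g$. The map $b^{1/2}$ is an isometry from $\cK_g$ onto $\dom T^{1/2}$ with the graph norm, and $T^{1/2}b^{1/2}=c^{1/2}$. Therefore $\cD_g=b^{1/2}\cD_h$ is a core for $T^{1/2}$, and
\begin{equation}\label{deriv}
(T^{1/2}\pi_g(a)V_g\xi\mid T^{1/2}\pi_g(a')V_g\eta)=(f_r(a'^*a)\xi\mid\eta).
\end{equation}
These two properties determine $T$, so it is the usual derivative (cf. \cite{Gu}, \cite{BS}).

\begin{definition}
Let $z_T$ be computed in $N_g$. The \emph{measurable part} and the \emph{wild part} of $f$ with respect to $g$ are
\[
f_m:=h_{z_Tc},\qquad f_w:=h_{(s-z_T)c}.
\]
Thus $f_r=f_m+f_w$.
\end{definition}

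Let us review what is known about uniqueness. Kosaki (\cite{Ko}, 10.5 and 10.6) showed that it can fail for normal functionals. For a given pair of functionals, the domination $f_r\leq\alpha g$ is sufficient. Zs. Tarcsay and T. Titkos (\cite{TT}, Section 6) deduced from Ando's theorem that it is also necessary over the algebra of compact operators. The same holds for normal functionals on $\B(\cH)$, and there all decompositions with respect to $g$ are unique iff $g$ has a density of finite rank \cite{STT}. For completely positive maps, \cite{GK} gives sufficient conditions (Proposition 3.8) and shows that they are not necessary (Example 3.9). A version of the preprint \cite{Ok} states the domination criterion as an equivalence for maps between von Neumann algebras. In that generality only the sufficiency can hold, as any unbounded integrable density on $[0,1]$ shows. Finally, besides the theorem quoted in the Introduction (\cite{ST}, Theorem 1.9), Sz\H{u}cs and Tak\'acs proved uniqueness for normal functionals on finite von Neumann algebras, and asked about the converse (\cite{ST}, Question 2.20).

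Our main result treats an arbitrary pair.

\begin{theorem}\label{pair}
Let $f,g\in\CP(A,M)$.
\begin{itemize}
\item[(1)] The closure of $\RR(f,g)$ in the pointwise strong (or weak) operator topology is the order interval
\[
[f_m,f_r]=\{t\in\CP(A,M)\mid f_m\leq t\leq f_r\}.
\]
If $M=\C$, this is also its closure in the norm $\|t\|:=\sup\{|t(a)|\mid\|\pi_{f+g}(a)\|\leq1\}$.
\item[(2)] The Lebesgue decomposition of $f$ with respect to $g$ is unique if and only if $\mathrm{d}f_r/\mathrm{d}g$ is locally measurable with respect to $N_g$.
\end{itemize}
\end{theorem}

Next, we fix only one of the two maps.

\begin{theorem}\label{one}
\leavevmode
\begin{itemize}
\item[(1)] A map $f\in\CP(A,M)$ decomposes uniquely with respect to every $g\in\CP(A,M)$ if and only if $N_f$ is finite. If $N_f$ is infinite, uniqueness fails for some $g\leq f$.
\item[(2)] Every $f\in\CP(A,M)$ decomposes uniquely with respect to a given $g\in\CP(A,M)$ if and only if $N_g$ contains no infinite system $(q_k)$ with $\|q_kV_g\|\to0$. For $M=\C$, this holds if and only if $\pi_g(A)'$ is finite.
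\end{itemize}
\end{theorem}

The last two theorems concern all pairs at once.

\begin{theorem}\label{normal}
Let $P$ be a non-zero von Neumann algebra. The Lebesgue decomposition is unique for all pairs of normal completely positive maps $P\to M$ if and only if $P$ and $M$ are finite, and either both are of type I or at least one of them is atomic.
\end{theorem}

\begin{theorem}\label{global}
Suppose that $A$ has a non-zero representation. The Lebesgue decomposition is unique for all pairs in $\CP(A,M)$ if and only if the following three conditions hold.
\begin{itemize}
\item[(a)] $M$ is finite.
\item[(b)] $A$ has no infinite dimensional topologically irreducible representation.
\item[(c)] $M$ is of type I, or every non-degenerate representation of $A$ is a direct sum of topologically irreducible ones.
\end{itemize}
\end{theorem}

If $A$ has no non-zero representation, then $\CP(A,M)=\{0\}$. For $M=\C$, conditions (a) and (c) are automatic, and Theorem \ref{global} is the main theorem of \cite{ST}.

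The proofs occupy Section \ref{proofs}. In Section \ref{remarks} we answer the questions of \cite{ST}, express the criterion through Jordan decompositions, characterize compact groups, and show that representability cannot be omitted.

\section{PROOFS OF THE THEOREMS}\label{proofs}

There are four steps. We begin with the elements of a von Neumann algebra that are singular to a given injective positive element. Depending on the central summand, either $0$ is the only such element, or they are dense. Through \eqref{transfer}, this dichotomy yields Theorems \ref{pair} and \ref{one}. In the third step we determine when two commuting finite algebras must generate a finite algebra, which gives Theorem \ref{normal}. The last step deduces Theorem \ref{global}.

\subsection{Singular elements of a von Neumann algebra}
In this subsection $N$ is any von Neumann algebra on $\cK$, and $b\in N$ is injective with $0\leq b\leq1$. We put $T:=b^{-1}-1$ and $E_n:=E_n(T)=\chi_{(0,1/(n+1))}(b)$. Then
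\begin{equation}\label{spectral}
E_n\downarrow0,\qquad 1-E_n\leq(n+1)b,\qquad\|E_nb^{1/2}\|\leq n^{-1/2}.
\end{equation}

The first lemma is a form of the classical argument for essentially dense domains (cf. \cite{Se}).

\begin{lemma}\label{tame}
If $z_T=1$, then every $y\in N_+$ with $y\perp b$ is zero.
\end{lemma}
\begin{proof}
Otherwise there are a projection $p\neq0$ and an $\varepsilon>0$ with $\varepsilon p\leq y$. By \eqref{spectral}, a positive multiple of $p\wedge(1-E_n)$ lies below both $y$ and $b$. So this projection vanishes, and $p\precsim E_n$ for every $n$ by (P1).

Choose $m$ such that $z:=z(E_m)$ satisfies $zp\neq0$, and choose $p'\leq zE_m$ with $p'\sim zp$. The algebra $zE_mNE_m$ is finite, so it has a normal tracial state $\tau$ with $\tau(p')>0$. For $n\geq m$ we have $p'\precsim zE_n$ in this algebra. Hence $\tau(p')\leq\tau(zE_n)\to0$, a contradiction.
\end{proof}

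For the opposite case we need infinite systems lying under the $E_n$. The existence of such a system for an operator which is not locally measurable is known; see, e.g., \cite{RT}, Section 11. We also have to control its equivalence class.

\begin{lemma}\label{system}
Let $e_n\downarrow0$ be projections in $N$ with $z(e_n)=0$ for all $n$. Let $\omega$ be a normal positive functional on $N$, and let $\varepsilon>0$. There exist a projection $p\in N$ with $\omega(1-p)<\varepsilon$ and mutually orthogonal projections $q_k\leq e_k$ with $q_k\sim p$ for all $k\geq1$.
\end{lemma}
\begin{proof}
The semifinite and the type III summands can be treated separately.

Let $N$ be semifinite. Its finite projections form an increasing net with supremum $1$, so there is a finite $p$ with $\omega(1-p)<\varepsilon$. Suppose that $q_1,\dots,q_{k-1}$ have been chosen, and let $r$ be their sum, a finite projection. Put $e:=e_k\wedge(1-r)$. By (P1), $e_k-e$ is finite. The comparison theorem gives a central projection $z$ with $ze\precsim zp$ and $(1-z)p\precsim(1-z)e$. Then $ze_k=ze+z(e_k-e)$ is finite, so $z=0$. Thus $p\precsim e$, and we can choose $q_k\leq e$ with $q_k\sim p$.

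Let $N$ be of type III. Since $1-C(e_n)\leq z(e_n)=0$, for fixed $n$ we have $C(e_n-e_m)\uparrow1$ as $m\to\infty$. Choose $1=n_1<n_2<\cdots$ such that the mutually orthogonal projections $d_k:=e_{n_k}-e_{n_{k+1}}$ satisfy
\[
\omega(1-C(d_k))<2^{-k}\varepsilon.
\]
Let $z:=\bigwedge_kC(d_k)$ and $p:=z\,s(\omega)$. Then $\omega(1-p)=\omega(1-z)<\varepsilon$. The projection $p$ is $\sigma$-finite, and $C(p)\leq C(d_k)$. Every non-zero projection of $N$ is properly infinite, so (P3) provides $q_k\leq d_k\leq e_k$ with $q_k\sim p$.
\end{proof}

The construction of operator ranges with trivial intersection goes back to von Neumann (see \cite{FW}). As in the proof of Theorem 2.4 in \cite{ST}, we exploit two different geometric rates of decay. Here the weights are attached to partial isometries, and the resulting operator is used as a small perturbation.

\begin{lemma}\label{wild}
Suppose that $z_T=0$, and let $y\in N$, $0\leq y\leq1$. There is a net $(u_i)$ in $N$ such that
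\[
\|u_i\|<1,\qquad\ran u_i\cap\ran b^{1/2}=\{0\},\qquad u_iu_i^*\to y\ \text{strongly}.
\]
\end{lemma}
\begin{proof}
The indices are the pairs $i=(F,n)$, where $F\subseteq\cK$ is finite and $n\geq2$, with the natural order. Fix such a pair. Lemma \ref{system}, applied to $e_k:=E_{16^kn}$, gives a projection $p$ and partial isometries $v_k\in N$ with mutually orthogonal ranges such that
\[
\sum_{\eta\in F}\|(1-p)\eta\|^2<\frac1n,\qquad v_k^*v_k=p,\qquad v_kv_k^*\leq E_{16^kn}.
\]
In particular, $v_k^*(1-E_n)=0$ and $\|v_k^*b^{1/2}\|\leq4^{-k}$. Define
\[
u_i:=\Big(1-\frac2n\Big)(1-E_n)y^{1/2}p+\frac1n\sum_{k=1}^{\infty}2^{-k}v_k.
\]
Then $\|u_i\|\leq1-1/n$, $u_i=u_ip$ and $v_k^*u_i=n^{-1}2^{-k}p$. If $u_i\eta=b^{1/2}\zeta$, then applying $v_k^*$ we obtain
\[
\|p\eta\|\leq n2^k\|v_k^*b^{1/2}\zeta\|\leq n2^{-k}\|\zeta\|\qquad(k\geq1).
\]
So $p\eta=0$, and hence $u_i\eta=0$. This proves the assertion on the ranges.

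Along the net, $p\to1$ and $E_n\to0$ strongly. Therefore both $u_i$ and $u_i^*$ converge strongly to $y^{1/2}$. Since the net is bounded, $u_iu_i^*\to y$ strongly.
\end{proof}

\subsection{Uniqueness for a fixed pair and for a fixed map}

\begin{proof}[Proof of Theorem \ref{pair}]
We use the notation of Subsection \ref{setup} and the equivalences \eqref{transfer}. Put $z:=z_T$ and $w:=s-z$. These are central projections of $N_g=sNs$. Lemma \ref{tame} applies to $zb\in zN_g$, and Lemma \ref{wild} applies to $wb\in wN_g$.

Let $h_x\in\RR(f,g)$. The maximality of $f_r$ gives $x\leq c$, so $x\in N_g$. We have
\[
0\leq z(c-x)\leq c-x\leq1-b-x,
\]
and the last element is singular to $b$. Hence $z(c-x)\perp zb$, and $z(c-x)=0$ by Lemma \ref{tame}. Consequently $x\geq zx=zc$. Thus $\RR(f,g)\subseteq[f_m,f_r]$. By Lemma \ref{RN} this interval is pointwise weakly compact, so it is closed in each of the topologies in (1).

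Conversely, let $x\in N$ with $zc\leq x\leq c$. Then $0\leq c-x\leq wc$. By (P5), there is a $y\in wN_g$ with $0\leq y\leq w$ and $c-x=c^{1/2}yc^{1/2}$. Take a net $(u_i)$ in $wN_g$ as in Lemma \ref{wild}. Since $w$ commutes with $b$, we have $\ran u_i\cap\ran b^{1/2}=\{0\}$ in $\cK_h$ as well. Put
\[
x_i:=c-c^{1/2}u_iu_i^*c^{1/2},\qquad\delta_i:=1-\|u_i\|^2>0.
\]
Then $\delta_ic\leq x_i\leq c$, and $x_i\to x$ strongly. So $h_{x_i}\to h_x$ pointwise strongly. If $M=\C$ and $\xi$ is the cyclic vector of $h$, then also
\[
\|h_{x_i}-h_x\|\leq\|(x_i-x)\xi\|\,\|\xi\|\to0.
\]
For (1), it remains to check that $x_i\ll b$ and $1-b-x_i\perp b$.

The element $d:=x_i+b\geq\delta_is$ is invertible in $N_g$. The positive contraction $b':=d^{-1/2}bd^{-1/2}$ is injective on $\cK_g$, so $\min\{s-b',nb'\}\uparrow s-b'$. Therefore the elements
\[
d^{1/2}\min\{s-b',nb'\}\,d^{1/2}\leq nb
\]
increase to $d-b=x_i$. This shows that $x_i\ll b$.

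Next, let $p\in N_+$ lie below both $b$ and
\[
1-b-x_i=(1-s)+c^{1/2}u_iu_i^*c^{1/2}.
\]
Then $p=sps\leq c^{1/2}u_iu_i^*c^{1/2}$. By (P5), every vector in $\ran p^{1/2}$ belongs to $\ran b^{1/2}$ and has the form $c^{1/2}\zeta$ with $\zeta\in\ran u_i$. As $c$ commutes with $b$, it follows that
\[
\zeta=s\zeta=c^{1/2}(c^{1/2}\zeta)+b\zeta\in\ran b^{1/2}.
\]
Hence $\zeta=0$. So $p=0$, and (1) is proved.

By (1), uniqueness is equivalent to $wc=0$. Since $E_1(T)\leq2c$, the equality $wc=0$ implies $wE_1(T)=0$. Then $w\leq z(E_1(T))\leq z$, that is, $w=0$. Thus uniqueness is equivalent to $z_T=s$, which is (2).
\end{proof}

An affiliated operator which implements $f$ need not be the derivative, because the core condition may fail. The following lemma gets around this.

\begin{lemma}\label{implement}
Let $g\in\CP(A,M)$, let $(q_k)$ be an infinite system in $N_g$, and let $S$ be the positive self-adjoint operator $1+\sum_kkq_k$. Suppose that $V_g\cH\subseteq\dom S^{1/2}$, and put $W:=S^{1/2}V_g$. Then $f:=W^*\pi_g(\cdot)W$ belongs to $\CP(A,M)$, and its decomposition with respect to $g$ is not unique.
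\end{lemma}
\begin{proof}
The operator $W$ is bounded by the closed graph theorem. For $S_n:=\min\{S,n\}\in N_g$ we have $S_n^{1/2}V_g\to W$ strongly. Hence the maps $g_{S_n}\leq ng$ increase to $f$. So $f$ takes values in $M$, and $f=f_r$.

Let $T:=\mathrm{d}f_r/\mathrm{d}g$. By \eqref{deriv}, $\|S^{1/2}\zeta\|=\|T^{1/2}\zeta\|$ for $\zeta\in\cD_g$. As $\cD_g$ is a core for $T^{1/2}$ and $S^{1/2}$ is closed, we have $\dom T^{1/2}\subseteq\dom S^{1/2}$, and the equality extends to $\dom T^{1/2}$. A unit vector $\zeta$ in the range of $E_n(S)\wedge(1-E_n(T))$ would satisfy
\[
n<\|S^{1/2}\zeta\|^2=\|T^{1/2}\zeta\|^2\leq n.
\]
Thus (P1) gives $\sum_{k\geq n}q_k=E_n(S)\precsim E_n(T)$. If $z$ is a central projection and $zE_n(T)$ is finite, then the equivalent orthogonal projections $zq_k$ $(k\geq n)$ must vanish, and so $zq_1=0$. Hence $z_Tq_1=0$, and $T$ is not locally measurable. Theorem \ref{pair} applies.
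\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
(1) Suppose that $N_f$ is finite, and take any $g$. In the notation of Subsection \ref{setup}, $N_f=s(1-b)Ns(1-b)$ and $E_1(T)\leq s(1-b)$, where $s(1-b)$ is the support of $1-b$. So $E_1(T)$ is finite, and $T$ is locally measurable.

Suppose that $N_f$ contains an infinite system $(q_k)$. Define $S$ as in Lemma \ref{implement}, and let $g:=f_{S^{-1}}\leq f$. By Lemma \ref{RN}, $\pi_g=\pi_f$, $N_g=N_f$ and $V_g=S^{-1/2}V_f$. Lemma \ref{implement} applies with $W=V_f$.

(2) Let $(q_k)$ be an infinite system in $N_g$ with $\|q_kV_g\|\to0$. Passing to a subsequence, we may assume that $\|q_kV_g\|\leq2^{-k}$. Then $V_g\cH\subseteq\dom S^{1/2}$, and Lemma \ref{implement} gives an $f$ whose decomposition is not unique.

Conversely, suppose that such an $f$ exists. Then $w:=s-z_T\neq0$. Apply Lemma \ref{system} to the projections $wE_n(T)$ in $wN_g$, with a normal state and $\varepsilon=1$. We obtain an infinite system with $q_k\leq E_k(T)$. By \eqref{spectral},
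\[
\|q_kV_g\|=\|q_kb^{1/2}V_h\|\leq k^{-1/2}\|V_h\|\to0.
\]
Finally, if $M=\C$, then $V_g$ is given by a vector, and $\|q_kV_g\|\to0$ for every orthogonal sequence of projections. The last assertion follows from (P2).
\end{proof}

\subsection{Normal maps between von Neumann algebras}

\begin{proposition}\label{join}
For non-zero von Neumann algebras $P$ and $Q$, the following are equivalent.
\begin{itemize}
\item[(i)] Whenever $\pi$ and $\rho$ are commuting normal unital representations of $P$ and $Q$ on a Hilbert space, the algebra $R:=(\pi(P)\cup\rho(Q))''$ is finite.
\item[(ii)] $P$ and $Q$ are finite, and either both are of type I or at least one of them is atomic.
\end{itemize}
\end{proposition}
\begin{proof}
(ii)$\Rightarrow$(i): The images of the central projections of $P$ and $Q$ are central in $R$. By (P2) and symmetry, it is enough to consider two cases. If $P=M_n(\C)\otimes Z_1$ and $Q=M_k(\C)\otimes Z_2$ with commutative $Z_1,Z_2$, then $R\cong M_{nk}(\C)\otimes Z$ with a commutative $Z$. If $P=M_n(\C)$, then $R\cong M_n(\C)\otimes\rho(Q)$, and $\rho(Q)$ is isomorphic to a direct summand of $Q$. In both cases $R$ is finite.

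(i)$\Rightarrow$(ii): The algebra $P\,\overline{\otimes}\,Q$ is finite, hence so are $P$ and $Q$. Suppose that (ii) fails. Then neither algebra is atomic, and one of them, say $Q$, is not of type I. Property (i) passes to direct summands. So we may assume that $P$ has no minimal projections, that $Q$ is of type II$_1$, and that they have faithful normal tracial states $\tau_P$ and $\tau_Q$.

Repeated halving of the identity gives a sequence of mutually commuting unital copies of $M_2(\C)$ in $Q$. In the $k$th copy, choose self-adjoint unitaries $u_k,v_k$ with $u_kv_k=-v_ku_k$. Conjugation by the $v_k$ shows that $\tau_Q$ vanishes on every non-empty product of distinct $u_k$'s. A maximal commutative $^*$-subalgebra of $P$ has no minimal projections, so it is the $L^\infty$-algebra of an atomless probability space, with integral $\tau_P$. It therefore contains self-adjoint unitaries $r_k$ which are independent and have mean zero.

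Let $Q$ act on $L^2(Q,\tau_Q)$, with trace vector $\xi$, and let $u_k'\in Q'$ be the right multiplication by $u_k$. The sequences $(r_k)$ and $(u_k')$ have the same joint distribution with respect to faithful normal states. Hence there is a normal unital $^*$-homomorphism $\theta$ from the von Neumann algebra $D$ generated by the $r_k$ into $Q'$ such that $\theta(r_k)=u_k'$. Let $\mathbb{E}:P\to D$ be the $\tau_P$-preserving conditional expectation, and put $f:=\theta\circ\mathbb{E}\in\CP(P,Q')$.

This map is normal and unital. So $\pi:=\pi_f$ and $\rho:=\rho_f$ are commuting normal unital representations of $P$ and $Q$, and $V:=V_f$ is an isometry. Since $V^*\pi(r_k)V=u_k'$ is unitary, $\pi(r_k)V=Vu_k'$. Consequently,
\[
\pi(r_k)V\xi=Vu_k'\xi=Vu_k\xi=\rho(u_k)V\xi.
\]
Thus the self-adjoint unitaries $t_k:=\pi(r_k)\rho(u_k)\in R$ fix $V\xi$. Let $e\in R$ be the non-zero projection onto their common fixed space, and put $e_j:=\rho(v_j)e\rho(v_j)$. Then
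\[
t_je_j=-e_j,\qquad t_ke_j=e_j\quad(k\neq j).
\]
The $e_j$ are therefore mutually orthogonal. They form an infinite system in $R$, contrary to (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
A completely positive minorant of a normal map is normal. By Theorem \ref{one} (1), uniqueness for all normal pairs means that $N_f$ is finite for every normal $f\in\CP(P,M)$.

We let $M$ act in standard form \cite{Haa}. Then $M'$ is anti-isomorphic to $M$, and all normal positive functionals on $M$ and on $M'$ are vector functionals. The condition in the theorem is property (ii) of Proposition \ref{join} for $P$ and $Q:=M'$.

Assume this property, and let $f$ be normal. Then $\pi_f$ is normal, so $R:=N_f'$ is finite. As $M$ is finite, its identity is a sum of orthogonal central projections $w_i$, each of which is the support of a normal tracial state. Vectors $\xi_i$ implementing these states satisfy $[M'\xi_i]=w_i$. The projections $\rho_f(w_i)$ are central in $N_f$ and have sum $1$. By the minimality of the triple,
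\[
\rho_f(w_i)=[RV_f\xi_i].
\]
They are finite in $N_f$ by (P4), and hence $N_f$ is finite.

Now assume that the property fails. Take commuting normal unital representations $\pi$ and $\rho$ of $P$ and $M'$ which generate an infinite algebra $R$. It contains an infinite system of $\sigma$-finite projections. Their sum is the support of a normal state of $R$. After replacing $\pi$ and $\rho$ by their countably infinite multiples, this state is given by a vector $\zeta$. Then $[R'\zeta]$ is infinite in $R$, so $e:=[R\zeta]$ is infinite in $R'$ by (P4).

Choose $\xi\in\cH$ with $(y\xi\mid\xi)=(\rho(y)\zeta\mid\zeta)$ for all $y\in M'$. Let $V$ be the partial isometry which sends $y\xi$ to $\rho(y)\zeta$ and vanishes on $(M'\xi)^\perp$. Then $Vy=\rho(y)V$ for $y\in M'$, so $f:=V^*\pi(\cdot)V$ is a normal element of $\CP(P,M)$. Its minimal space is $\overline{R\zeta}$. Therefore $N_f=eR'e$ is infinite.
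\end{proof}

\subsection{Maps on arbitrary $^*$-algebras}
Let $B$ be a $C^*$-algebra whose irreducible representations are all finite dimensional. Then $B^{**}$ is finite by a theorem of M. Hamana (\cite{Ham}, Lemma 5), which is also used in \cite{ST}. Moreover, $B^{**}$ is of type I, because $B$ is liminal (\cite{Di}, 5.5.2).

\begin{proof}[Proof of Theorem \ref{global}]
Let $0\neq f\in\CP(A,M)$ and $P:=\pi_f(A)''$. The formula $F(x):=V_f^*xV_f$ defines a normal element of $\CP(P,M)$ with $N_F=N_f$. Conversely, let $\pi$ be a non-zero non-degenerate representation of $A$, let $P:=\pi(A)''$, and let $F\in\CP(P,M)$ be normal. Since $\pi(A)$ is $\sigma$-weakly dense in $P$, the triple $(\pi_F\circ\pi,\cK_F,V_F)$ is minimal for $F\circ\pi$, and $N_{F\circ\pi}=N_F$.

In view of Theorem \ref{one} (1), uniqueness in $\CP(A,M)$ is therefore equivalent to the condition of Theorem \ref{normal} for all pairs $(\pi(A)'',M)$, where $\pi$ is non-zero and non-degenerate. There is at least one such $\pi$. Recall also that $\pi(A)''$ is atomic iff $\pi(A)'$ is atomic, that is, iff $\pi$ is a direct sum of topologically irreducible representations.

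Suppose that the condition holds for all these pairs. Then $M$ is finite. If $\pi$ is topologically irreducible on $\cK$, then $\pi(A)''=\B(\cK)$ is finite, which gives (b). If $M$ is not of type I, then it is not atomic, so every $\pi(A)''$ is atomic. This is (c).

Conversely, assume (a)--(c), and let $B$ be the norm closure of $\pi(A)$. An irreducible representation of $B$, composed with $\pi$, is a topologically irreducible representation of $A$, so it is finite dimensional. Hence $B^{**}$ is finite of type I, and so is its normal quotient $\pi(A)''$. Together with (a) and (c), this gives the condition of Theorem \ref{normal}.
\end{proof}

\section{REMARKS AND EXAMPLES}\label{remarks}

\subsection{Consequences for positive functionals}
The following corollary answers parts (2) and (3) of Question 2.20 in \cite{ST} affirmatively. We write $L_f:=\{a\mid f(a^*a)=0\}$.

\begin{corollary}
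For a non-zero von Neumann algebra $P$, the following are equivalent.
\begin{itemize}
\item[(i)] $P$ is finite.
\item[(ii)] For all normal positive functionals $f,g$ on $P$, the inclusion $L_g\subseteq L_f$ implies $f\ll g$.
\item[(iii)] The Lebesgue decomposition is unique for all pairs of normal positive functionals on $P$.
\end{itemize}
Moreover, for a normal positive functional $g$ on an arbitrary $P$, all positive functionals decompose uniquely with respect to $g$ iff $s(g)$ is finite.
\end{corollary}
\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are proved in \cite{ST} (Lemma 2.13 and the proof of Corollary 2.15). Theorem \ref{normal} with $M=\C$ gives (iii)$\Rightarrow$(i).

If $\xi$ is the cyclic vector of $g$, then $\pi_g(s(g))=[\pi_g(P)'\xi]$, and $\pi_g$ is faithful on $s(g)Ps(g)$. By (P4), $s(g)$ is finite iff $\pi_g(P)'$ is finite. Now use Theorem \ref{one} (2).
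\end{proof}

For normal functionals, the criterion of Theorem \ref{pair} can be checked without computing the derivative. The supports in the next statement play the role of the sets $\{\mathrm{d}\mu_r/\mathrm{d}\nu>n\}$.

\begin{proposition}\label{jordan}
Let $f,g$ be normal positive functionals on a von Neumann algebra $P$. Let $s_n$ be the support of the positive part in the Jordan decomposition of $f_r-ng$. The Lebesgue decomposition of $f$ with respect to $g$ is unique iff $\sup_nz(s_n)=1$. If $P$ is a factor, this means that some $s_n$ is finite.
\end{proposition}
\begin{proof}
Cutting by the central support of $h=f+g$, we may identify $P$ with $\pi_h(P)$. Let $\xi$ be the cyclic vector, so that $N=P'$ in the notation \eqref{notation}. Fix $n$, and put $\omega:=f_r-ng$ and $d:=c-nb\in N$. Then $\omega(a)=(da\xi\mid\xi)$, and $s(d_+)=E_n:=E_n(T)$.

For $\eta:=d_+^{1/2}\xi$ we have $[P\eta]=E_n$ and $\omega\leq(\,\cdot\,\eta\mid\eta)$. The projection $p:=s_n\wedge(1-[N\eta])$ satisfies $\omega_+(p)=\omega(p)\leq\|p\eta\|^2=0$. So $p=0$, and
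\begin{equation}\label{j1}
s_n\precsim[N\eta]\ \text{in }P,\qquad[P\eta]=E_n.
\end{equation}

Next, let $q:=[P(1-s_n)\xi]\in N$. Since $\omega$ is non-positive on $(1-s_n)P_+(1-s_n)$, we have $qdq\leq0$. Hence $E_n\wedge q=0$. Also $q\vee[Ps_n\xi]=1$, because $\xi$ is cyclic. Two applications of (P1) give
\begin{equation}\label{j2}
E_n\precsim1-q\precsim[Ps_n\xi]\ \text{in }N,\qquad[Ns_n\xi]\leq s_n.
\end{equation}

Multiply \eqref{j1} and \eqref{j2} by a projection $z$ of the common centre of $P$ and $N$. By (P4), $zs_n$ is finite in $P$ iff $zE_n$ is finite in $N$. Thus $z(s_n)=z(E_n)$, the latter computed in $N$. The central projections of $sNs$ are the products $zs$, and $1-C(s)\leq z(E_n)$. So $T$ is locally measurable with respect to $sNs$ iff $\sup_nz(E_n)=1$ in $N$.
\end{proof}

\begin{example}
In a factor of type I or III, a decreasing sequence of finite projections with infimum $0$ is eventually zero. So there local measurability is boundedness. If $N_g$ is such a factor, uniqueness is therefore equivalent to $f_r\leq\alpha g$ for some $\alpha$. For $A=\C$ and $M=\B(\cH)$ this is Ando's theorem. The same criterion now follows for normal functionals on every factor of type III.

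Factors of type II$_\infty$ behave differently. Let $P$ be such a factor, with trace $\tau$, containing a unital copy of $L^\infty(0,\infty)$ on which $\tau$ is the Lebesgue integral. For strictly positive integrable functions $\varphi,\psi$, let $f:=\tau(\varphi\,\cdot)$ and $g:=\tau(\psi\,\cdot)$. Then $f=f_r$. By Proposition \ref{jordan}, uniqueness holds iff one of the sets $\{\varphi>n\psi\}$ has finite measure. With $\psi(t)=e^{-t}$, it holds for $\varphi(t)=t^{-1/2}e^{-t}$ and fails for $\varphi(t)=te^{-t}$. In neither case is $f$ dominated by a multiple of $g$.
\end{example}

The wild part of a functional has a purely order-theoretic description.

\begin{proposition}
Let $f,g$ be representable positive functionals on $A$. Then $f_w$ is the greatest minorant of $f_r$ which is a finite sum of representable positive functionals singular to $g$. It is the sum of two such functionals.
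\end{proposition}
\begin{proof}
We keep the notation of the proof of Theorem \ref{pair}. If $y=y_1+\dots+y_k\leq c$ with $y_j\in N_+$ and $y_j\perp b$, then $zy_j=0$ by Lemma \ref{tame}. Hence $y=wy\leq wc$, that is, $h_y\leq f_w$.

The set $I:=\{y\in N\mid0\leq y\leq wc\}$ is compact in the weak operator topology. By Theorem \ref{pair} (1), the subset $G:=\{y\in I\mid y\perp b\}$ is dense in $I$. Recall that the parallel sum $y:b\in N_+$ satisfies
\[
((y:b)\zeta\mid\zeta)=\inf_{\eta\in\cK_h}\big\{(y\eta\mid\eta)+(b(\zeta-\eta)\mid\zeta-\eta)\big\}
\]
(see \cite{AT}). It lies below $y$ and $b$, and above one half of each of their common positive minorants. The cyclic vector $\xi$ separates $N$, so $y\perp b$ iff $((y:b)\xi\mid\xi)=0$. By the displayed formula, this non-negative function of $y$ is upper semicontinuous. Thus $G$ is a dense $G_\delta$ subset of $I$, and so is $wc-G$. By Baire's theorem they have a common element $y$, and $f_w=h_y+h_{wc-y}$.
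\end{proof}

\subsection{The role of the hypotheses}

\begin{example}
Let $M$ be a factor of type II$_1$. By Theorem \ref{global}, uniqueness holds in $\CP(\C,M)$ and in $\CP(C[0,1],\C)$. It fails in $\CP(C[0,1],M)$, since the multiplication representation on $L^2[0,1]$ has no irreducible subrepresentation. So condition (c) does not follow from (a) and (b).
\end{example}

A locally compact group is a \emph{Moore group} if all its continuous irreducible unitary representations are finite dimensional. The case $M=\C$ of the next corollary is due to Sz\H{u}cs and Tak\'acs \cite{ST}.

\begin{corollary}
Let $G$ be a locally compact group. The Lebesgue decomposition is unique for all pairs in $\CP(L^1(G),M)$ iff either $M$ is finite of type I and $G$ is a Moore group, or $M$ is finite and $G$ is compact. In particular, for a factor $M$ of type II$_1$, uniqueness characterizes compact groups.
\end{corollary}
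\begin{proof}
The non-degenerate representations of $L^1(G)$ correspond to the continuous unitary representations of $G$. So condition (b) of Theorem \ref{global} says that $G$ is a Moore group. By the Peter--Weyl theorem, a compact group is a Moore group and all its unitary representations are completely reducible.

Conversely, if $G$ has these two properties, then the left regular representation has a non-zero finite dimensional invariant subspace. For an orthonormal basis $\xi_1,\dots,\xi_n$ of this subspace, $\sum_j|\xi_j|^2$ is the density of a finite, non-zero, left invariant Radon measure. Hence $G$ is compact.
\end{proof}

The definitions of $\ll$, $\perp$ and uniqueness also make sense in the cone of all positive functionals on a $^*$-algebra. We finish by showing that the theorems do not extend to this larger cone.

\begin{example}
Let $A=\C[x]$ with $x^*=x$, and let $f$ be the moment functional of an indeterminate measure on $\mathbb{R}$. Let $\cK$ be the completion of $A$ for the inner product $f(a'^*a)$, and let $(p_n)$ be the orthonormal polynomials. Indeterminacy implies that $\sum_np_n(t)^2$ converges locally uniformly on $\mathbb{R}$ (\cite{Ak}, Chapters 1 and 2). Thus $k_t:=\sum_np_n(t)p_n$ is a non-zero vector of $\cK$, which depends continuously on $t$ and represents the evaluation $\delta_t$. Choose $t\neq0$ with $(k_0\mid k_t)\neq0$, and let $g:=\delta_0+\delta_t$.

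The functional $f_0:=\|k_0\|^{-2}\delta_0$ lies below $f$ and below a multiple of $g$. By the Cauchy--Schwarz inequality, every positive functional $p\leq g$ has the form $\alpha\delta_0+\beta\delta_t$ with $\alpha,\beta\geq0$. Suppose that also $p\leq f-f_0$. Evaluating at $a^*a$ and letting $a\to k_0$ in $\cK$, we get
\[
\alpha\|k_0\|^4+\beta|(k_0\mid k_t)|^2\leq0.
\]
So $p=0$, and $f-f_0\perp g$. The same argument applies to $\|k_t\|^{-2}\delta_t$ in place of $f_0$. Hence $f$ has two different Lebesgue decompositions with respect to $g$, although $A$ is commutative and $\pi_g(A)'\cong\C^2$.
\end{example}

\end{document}
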